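\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\partial}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sk}{sk}

\begin{document}

\title[Global stability in the classical Stefan problem]{A short proof of the global stability of steady states in the classical Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Had\v zi\'c and Shkoller proved that a smooth, simply connected planar domain at zero temperature is a globally stable steady state of the one-phase Stefan problem without surface tension. We give a short, self-contained proof of their theorem, in their norm. After a change of the latent heat inside the initial domain, the free boundary is determined at each instant by an elliptic system, and one fixed-point argument gives the solution for all time. No weighted energy, lower bound on the heat flux, or local existence theorem is needed. The proof also removes the Rayleigh--Taylor condition, gives a smallness threshold that depends only on the domain, and yields the optimal decay rate.
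\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem formulation}
In the classical one-phase Stefan problem, a liquid of temperature $p\ge0$ fills an unknown region $\Omega(t)$ with boundary $\Gamma(t)$, and
\begin{equation}\label{E:stefan}
p_t=\Delta p\ \text{ in }\Omega(t),\qquad
p=0\ \text{ and }\ \mathcal V=-\g_np\ \text{ on }\Gamma(t),\qquad
\Omega(0)=\Omega,\quad p(0)=q_0 .
\end{equation}
Here $n$ is the outward unit normal and $\mathcal V$ is the normal velocity of $\Gamma(t)$. Any domain with $p\equiv0$ is a steady state. Our aim is a simple proof of the theorem of Had\v zi\'c and Shkoller \cite{HS} that these steady states are stable. As in that theorem, $\Omega\subset\R^2$ is a bounded, simply connected domain whose boundary $\Gamma$ is sufficiently smooth. Only finitely many derivatives of $\Gamma$ are used.

\subsection{Notation}
The norms of $H^s(\Omega)$ and $H^s(\Gamma)$ are $\|\cdot\|_s$ and $|\cdot|_s$. All constants, including those implied by $\lesssim$, depend only on $\Omega$. We write $e$ for the identity map, and $N$ for a smooth extension to $\overline\Omega$ of the outward unit normal of $\Gamma$. The first Dirichlet eigenvalue of $-\Delta$ on a domain $U$ is $\lambda(U)$, and $\lambda=\lambda(\Omega)$. Commas denote partial derivatives, and repeated indices are summed. For a matrix $M$ put $\sk M=M_{21}-M_{12}$. For a vector field $Z$ put $(DZ)_{ij}=Z^i_{,j}$, so that $\dv Z=\tr DZ$ and $\curl Z=\sk DZ$. Finally, $\E g$ is the harmonic function on $\Omega$ that equals $g$ on $\Gamma$.

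\subsection{The harmonic gauge and the high-order norm}
We keep the variables of \cite{HS}. The curve $\Gamma(t)$ is the graph $\{x+h(t,x)N(x):x\in\Gamma\}$, and
\[
\Phi=\E(hN),\qquad \Psi=e+\Phi,\qquad A=[D\Psi]^{-1},\qquad q=p\circ\Psi,\qquad v=-A^T\nabla q=-\nabla p\circ\Psi .
\]
Then $n=A^TN/|A^TN|$. With $\Delta_\Psi q=A^j_i(A^k_iq_{,k})_{,j}=\Delta p\circ\Psi$, problem \eqref{E:stefan} becomes
\begin{subequations}\label{E:ALE}
\begin{alignat}{2}
q_t-\Delta_\Psi q&=-v\cdot\Psi_t&\quad&\text{in }\Omega,\label{E:ALEq}\\
q=0,\qquad h_t&=\frac{v\cdot A^TN}{N\cdot A^TN}&&\text{on }\Gamma,\label{E:ALEh}\\
q=q_0,\qquad h&=0&&\text{at }t=0 .\label{E:ALE0}
\end{alignat}
\end{subequations}
This is the system solved in \cite{HS}. There, as here, the reference domain is the initial domain, so the initial height $h_0$ is zero. We call a solution \emph{classical} if $q$ and $\Psi$ are $C^1$ in $(t,x)$ and $C^2$ in $x$ up to the boundary, and each $\Psi(t)$ is a diffeomorphism of $\overline\Omega$ onto its image.

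Let $\bar\g$ denote tangential differentiation near $\Gamma$, and let $\chi(t)=\inf_\Gamma(-\g_Nq(t))$. For an exponent $\beta>0$, the norm of \cite{HS} is
\begin{equation}\label{E:S}
\begin{split}
S(t)={}&\sum_{l=0}^3\|\g_t^lq\|_{L^\infty H^{6-2l}}^2+\|q\|_{L^2H^{6.5}}^2+\sum_{l=0}^2\|\g_t^{l+1}q\|_{L^2H^{5-2l}}^2+\sup_{0\le s\le t}e^{\beta s}\|q(s)\|_5^2\\
&+\sum_{|\alpha|+2l\le6}\|\bar\g^\alpha\g_t^lv\|_{L^2L^2}^2
+\chi(t)\sum_{l=0}^3|\g_t^lh|_{L^\infty H^{6-2l}}^2+\chi(t)\sum_{l=0}^2|\g_t^{l+1}h|_{L^2H^{5-2l}}^2+|h|_{L^\infty H^{4.5}}^4 ,
\end{split}
\end{equation}
with time norms taken over $[0,t]$. Solutions with finite $S$ are classical, by Sobolev embedding.

\subsection{Compatibility conditions}
Using \eqref{E:ALEh} to eliminate $\Psi_t$, we can write \eqref{E:ALEq} as
\begin{equation}\label{E:Q0}
q_t=\Delta q+Q^0(q,\Phi),\qquad Q^0(q,\Phi)=\Delta_\Psi q-\Delta q-v\cdot\E\Big(\frac{v\cdot A^TN}{N\cdot A^TN}\,N\Big).
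\end{equation}
If $q_0=0$ on $\Gamma$, the equations force the initial values of $\Phi_t$, $q_t$ and $q_{tt}$ to be
\begin{equation}\label{E:jets}
\Phi_1=-\E\nabla q_0,\qquad q_1=\Delta q_0+Q^0|_{t=0}=\Delta q_0+\Phi_1\cdot\nabla q_0,\qquad q_2=\Delta q_1+\g_tQ^0|_{t=0}.
\end{equation}
The last term is computed by the chain rule from $(q,\Phi,q_t,\Phi_t)=(q_0,0,q_1,\Phi_1)$. The compatibility conditions are the usual ones \cite{HS,HSdecay}, and they are necessary for $S$ to be finite:
\begin{equation}\label{E:comp}
q_0=q_1=q_2=0\quad\text{on }\Gamma .
\end{equation}

\subsection{Main result}

\begin{theorem}\label{T:main}
There are constants $\epsilon_*,C>0$, depending only on $\Omega$, with the following property. Let $q_0\in H^6(\Omega)$ be nonnegative and satisfy \eqref{E:comp}, and suppose that
\[
\epsilon:=\|q_0\|_6\le\epsilon_* .
\]
Then \eqref{E:ALE} has a unique classical solution $(q,h)$ on $[0,\infty)$. As $t\to\infty$, the height $h(t)$ increases to a limit $h_\infty$, whose graph bounds a domain $\Omega_\infty$. The exponent $\beta=2\lambda(\Omega_\infty)$ satisfies $2\lambda-C\epsilon\le\beta\le2\lambda$, and for all $t\ge0$,
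\[
S(t)\le C\epsilon^2,\qquad |h(t)|_6\le C\epsilon,\qquad \|q(t)\|_6^2+|h(t)-h_\infty|_{5.5}^2\le C\epsilon^2e^{-\beta t}.
\]
\end{theorem}

\begin{remark}[The theorem of \cite{HS}]
The hypotheses in \cite{HS} are compatibility, $q_0>0$, a quantitative Rayleigh--Taylor lower bound on $-\g_Nq_0$, and $S(0)<\epsilon_0/F(K)$. Here $K=\|q_0\|_4/\|q_0\|_0$, and the existence of $\epsilon_0>0$ and of an increasing function $F$ is part of the assertion. The conclusions are global existence and uniqueness, convergence of $\Gamma(t)$, and
\[
S(t)<C\epsilon_0,\qquad \|q(t)\|_4^2\le Ce^{-\beta t}\ \text{ with }\ \beta=2\lambda-O(\epsilon_0),\qquad \sup_t|h(t)-h_0|_{4.5}\lesssim\sqrt{\epsilon_0}.
\]
To deduce them, take $\epsilon_0\le\min\{\epsilon_*,1\}$ and any increasing $F\ge1/\epsilon_0$. Then $\epsilon^2\le S(0)<\epsilon_0^2$, and Theorem~\ref{T:main} gives every conclusion. Neither $K$ nor the Rayleigh--Taylor condition plays a role.
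\end{remark}

\begin{remark}[The rate is optimal]
Let $q_0\not\equiv0$. The domains increase, so for $t\ge T$ the temperature dominates the Dirichlet heat flow in $\Omega(T)$ with datum $p(T)$. That flow decays exactly like $e^{-\lambda(\Omega(T))t}$. Letting $T\to\infty$ shows that no larger $\beta$ is possible.
\end{remark}

\begin{remark}
The proof gives $q\in L^2H^7$. Thus the loss of half a derivative that is built into \eqref{E:S} does not occur for problem \eqref{E:ALE}.
\end{remark}

\subsection{Prior work}
Weak solutions go back to \cite{Ka,Ol}, and we use the standard uniqueness argument for them. Local classical solutions were constructed, under a non-degeneracy condition, in \cite{Ha,Me,HSlocal}. Global stability was proved near a disc in \cite{HSdecay} and for general shapes in \cite{HS}, which takes its energy estimates from \cite{HSdecay}. The method was streamlined and extended to two phases in \cite{HNS}. All three papers rest on weighted high-order energies and Hopf-type lower bounds, and their smallness conditions involve $K$. For weak solutions, Paiano and Velichkov \cite{PV} recently bounded the displacement of the free boundary from general initial sets. Their estimates concern its position rather than its smoothness.

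Several ideas below are borrowed. Integrating the temperature in time is the Baiocchi--Duvaut transform \cite{Du,FK}, which leads to an obstacle problem. First derivatives of the transform are used to obtain regularity of the free boundary in \cite{KN}. The system \eqref{E:static} is a form of the conservation of harmonic moments, found by Richardson \cite{Ri} for Hele-Shaw flow; such moments are mentioned in \cite{HS} in connection with the limiting shape. The dependence of an elliptic free boundary on the data is studied in \cite{Sc,SS}. The substitution \eqref{E:w} is a vector version of the splitting of Brauner, Hulshof and Lunardi \cite{BHL}. We use no theorem from any of these papers.

\subsection{Methodology}
The energy of \cite{HS} controls the top derivatives of $h$ only with the weight $-\g_Nq$, which decays in time. One must then bound this weight from below, which is done with Pucci operators, and show that $\g_Nq_t$ eventually has a sign. We obtain the regularity of $h$ from a different source.

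Replace the Stefan condition by $f\mathcal V=-\g_np$, where the latent heat $f=f(x)$ equals $1$ outside $\Omega$. The liquid only expands, so this changes nothing, and \emph{the values of $f$ inside $\Omega$ are ours to choose}. We choose them so that $f$ is regular across $\Gamma$ and $f+q_0=\Delta u_0$, for some $u_0$ with zero Cauchy data on $\Gamma$. With $u_0$ and $p$ extended by zero, the field $w=\nabla(u_0+\int_0^tp\,ds)$ then formally satisfies
\begin{equation}\label{E:static}
\dv w=f+p\ \text{ and }\ \curl w=0\ \text{ in }\Omega(t),\qquad w=0\ \text{ on }\Gamma(t).
\end{equation}
Time is only a parameter in this overdetermined system. On $\Gamma(t)$ we have $Dw=n\otimes n$, however small the temperature is. Hence \eqref{E:static} locates the boundary without degeneracy, and it makes $\Psi$ one derivative smoother than $q$. Equation \eqref{E:ALEq} is then a small perturbation of the heat equation on $\Omega$.

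The proof runs this reasoning backwards: we solve \eqref{E:static} together with the heat equation, and then check the Stefan condition. Besides standard facts on Sobolev spaces \cite{LM}, it uses $H^k$ regularity for the Dirichlet and Neumann Laplacians on $\Omega$, the weak maximum principle, and Schauder's theorem that a continuous self-map of a nonempty compact convex subset of a Banach space has a fixed point.

\subsection{Plan of the paper}
Section~\ref{S:linear} contains the linear estimates. In Section~\ref{S:fixed} we choose $f$ and find the fixed point. In Section~\ref{S:proof} we show that it solves \eqref{E:ALE} and prove Theorem~\ref{T:main}.

\section{Parabolic spaces and linear estimates}\label{S:linear}

\subsection{The spaces}
For an interval $I$, let $\HH^s(I)=L^2(I;H^s(\Omega))\cap H^{s/2}(I;L^2(\Omega))$. For functions on $[0,\infty)\times\Omega$ we set
\[
\|g\|_{s,T}=\|g\|_{\HH^s(T,T+1)},\qquad [g]_s=\sup_{T\ge0}\|g\|_{s,T},\qquad [g]_*=[g]_6+[Dg]_6 .
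\]
The space $\HH^s(I)$ consists of restrictions of functions on $\R\times\R^2$ with $(1+|\xi|+|\tau|^{1/2})^s\hat g\in L^2$. For bounded $I$ it has the following standard properties; see \cite[Chapter~4]{LM} for derivatives and traces.
\begin{itemize}
\item[(P1)] $\g_t^l\g^\alpha:\HH^s\to\HH^{s-2l-|\alpha|}$ is bounded if $2l+|\alpha|\le s$. If $s>1$, then $\HH^s\subset C(\bar I;H^{s-1}(\Omega))$. If $r<s$, the embedding $\HH^s\subset\HH^r$ is compact.
\item[(P2)] Multiplication $\HH^s\times\HH^r\to\HH^r$ is bounded if $s>2$ and $0\le r\le s$. (This follows from Young's inequality, because $(1+|\xi|+|\tau|^{1/2})^{-s}\in L^2$.)
\item[(P3)] Given $g_0\in H^6(\Omega)$ and $g_1\in H^4(\Omega)$, there is $g$ with $g(0)=g_0$, $g_t(0)=g_1$ and $[g]_*\lesssim[g]_7\lesssim\|g_0\|_6+\|g_1\|_4$.
\end{itemize}
The operator $\E$ is bounded from $L^2(\Gamma)$ to $L^2(\Omega)$, and on $H^k(\Omega)$ for $k\ge1$. Therefore
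\begin{equation}\label{E:ext}
[\E g]_*\lesssim[g]_*,\qquad [\E g]_5\lesssim[g]_5+[Dg]_5\lesssim[g]_6 .
\end{equation}

\begin{lemma}\label{L:comp}
If $[\Phi]_*$ is small, then each $\Psi(t)=e+\Phi(t)$ is a diffeomorphism of $\overline\Omega$ onto its image, and $[g\circ\Psi]_6\lesssim\|g\|_{H^6(\R^2)}$ for all $g\in H^6(\R^2)$.
\end{lemma}

\begin{proof}
By (P1), $\Phi(t)$ has a small Lipschitz constant. This gives the first claim, and the case $k=0$ of the bound $[g\circ\Psi]_k\lesssim\|g\|_{H^k(\R^2)}$. By density we may assume that $g$ is smooth. The functions $D\Psi$, $D^2\Psi$ and $\Psi_t$ are bounded in $[\,\cdot\,]_4$. For $k=0,2,4$, the chain rule and (P2) therefore give
\[
[g\circ\Psi]_{k+2}\lesssim[g\circ\Psi]_0+[D^2(g\circ\Psi)]_k+[\g_t(g\circ\Psi)]_k\lesssim\sum_{j\le2}[(D^jg)\circ\Psi]_k .
\]
The bound follows by induction.
\end{proof}

\subsection{The div-curl system and the heat equation}

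\begin{lemma}\label{L:divcurl}
There is a linear operator $\LL$ acting on pairs $G=(G_1,G_2)$, bounded from $H^k(\Omega)$ to $H^{k+1}(\Omega)$ for $0\le k\le6$, such that $\LL G$ is normal on $\Gamma$ and
\[
\dv\LL G=G_1,\qquad \curl\LL G=G_2-\frac1{|\Omega|}\int_\Omega G_2 .
\]
In particular $[\LL G]_*\lesssim[G]_6$. If $Z\in C^1(\overline\Omega)$ is normal on $\Gamma$, then $\LL(\dv Z,\curl Z)=Z$.
\end{lemma}

\begin{proof}
Solve $\Delta a=G_1$ with $a|_\Gamma=0$, and $\Delta c=G_2-|\Omega|^{-1}\int G_2$ with $\g_Nc|_\Gamma=0$. Put $\LL G=\nabla a+(-c_{,2},c_{,1})$. If $Z$ is normal on $\Gamma$, then $\int_\Omega\curl Z=0$. So $Z-\LL(\dv Z,\curl Z)$ has zero divergence and curl, and is normal on $\Gamma$. As $\Omega$ is simply connected, it is the gradient of a harmonic function that is constant on $\Gamma$, and it vanishes.
\end{proof}

\begin{lemma}\label{L:heat}
Let $q_0\in H^6(\Omega)$ and $[Q]_5<\infty$. Suppose that $q_0$, $q_1=\Delta q_0+Q(0)$ and $q_2=\Delta q_1+Q_t(0)$ vanish on $\Gamma$. Then the solution of $q_t-\Delta q=Q$, $q|_\Gamma=0$, $q(0)=q_0$ satisfies
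\begin{align}
[q]_7&\lesssim\|q_0\|_6+[Q]_5,\label{E:heat1}\\
\|q\|_{7,T}&\lesssim\|q(T-1)\|_0+\sup_{T-1\le s\le T}\|Q\|_{5,s}\qquad(T\ge1).\label{E:heat2}
\end{align}
\end{lemma}

\begin{proof}
Let $T\ge1$, and let $\sigma$ be the supremum in \eqref{E:heat2}. Extend $Q$ from $(T-1,T+1)$ to an element of $\HH^5(\R)$ of norm $O(\sigma)$. Solve $z_t-\Delta z=Q$, $z|_\Gamma=0$ on $\R\times\Omega$ by the Fourier transform in time, so that $(i\tau-\Delta)\hat z=\hat Q$. The spectral theorem, elliptic regularity and interpolation give
\[
(1+|\tau|)\|\hat z\|_0\lesssim\|\hat Q\|_0,\qquad
\|\hat z\|_7\lesssim\|\hat Q\|_5+|\tau|\|\hat z\|_5\lesssim\|\hat Q\|_5+\|\hat z\|_7^{5/7}\big(|\tau|^{7/2}\|\hat z\|_0\big)^{2/7}.
\]
Hence $\|z\|_{\HH^7(\R)}\lesssim\sigma$. On $(T-1,T+1)$, the difference $q-z$ is the Dirichlet heat flow of $y=(q-z)(T-1)$. Its smoothing property gives $\|q-z\|_{7,T}\lesssim\|y\|_0$, which proves \eqref{E:heat2}.

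Now take $T=1$. Then $\|y\|_6\lesssim\|q_0\|_6+\sigma$, and the functions $y$, $\Delta y=q_1-z_t(0)$ and $\Delta^2y=q_2-z_{tt}(0)$ vanish on $\Gamma$. Let $y_j$ be the coefficients of $y$ in an orthonormal Dirichlet eigenbasis, with eigenvalues $\lambda_j$. Since $\|e^{-\lambda_jt}\|_{H^s(0,2)}^2\lesssim\lambda_j^{2s-1}$, we obtain
\[
\|q-z\|_{\HH^7(0,2)}^2\lesssim\sum_j\lambda_j^6y_j^2=\|\Delta^3y\|_0^2 .
\]
This bounds $\|q\|_{7,s}$ for $s\le1$. For later times use \eqref{E:heat2} and Duhamel's formula, which gives $\|q(t)\|_0\le\|q_0\|_0+\lambda^{-1}\sup_s\|Q(s)\|_0$. This proves \eqref{E:heat1}.
\end{proof}

\section{Choice of the latent heat and the fixed-point argument}\label{S:fixed}

From now on $q_0$ is as in Theorem~\ref{T:main}, with $\epsilon\le1$. We shall use the following fact several times. If a curl-free $C^1$ field $w$ vanishes on a curve with unit normal $n$, then $Dw$ is symmetric and annihilates the tangent, so
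\begin{equation}\label{E:rankone}
Dw=(\dv w)\,n\otimes n\quad\text{on that curve}.
\end{equation}

\subsection{The latent heat}

\begin{lemma}\label{L:cauchy}
Let $m\in\{6,8\}$ and $g\in H^m(\Omega)$. There is a function $u$ with $\|u\|_{m+2}\lesssim\|g\|_m$ such that $u$ and $\nabla u$ vanish on $\Gamma$, and $\Delta u-g\in H^m_0(\Omega)$.
\end{lemma}

\begin{proof}
Let $r$ be the signed distance to $\Gamma$. Near $\Gamma$ we have $\Delta=\g_r^2+(\Delta r)\g_r+L$, where $L$ is a tangential operator of order two. Write $u^{(j)}=\g_r^ju|_\Gamma$ and set $u^{(0)}=u^{(1)}=0$. For $j=0,\dots,m-1$, the condition $\g_r^j(\Delta u-g)|_\Gamma=0$ expresses $u^{(j+2)}$ linearly in terms of $\g_r^jg|_\Gamma$, $u^{(j+1)}$, and at most two tangential derivatives of $u^{(0)},\dots,u^{(j)}$. By induction, $|u^{(j)}|_{m+3/2-j}\lesssim\|g\|_m$ for $j\le m+1$. The trace map $H^{m+2}(\Omega)\to\prod_{j=0}^{m+1}H^{m+3/2-j}(\Gamma)$ has a bounded right inverse \cite[Chapter~1]{LM}, which provides $u$.
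\end{proof}

Let $\bar u$ be given by the lemma for $g=1$, $m=8$, and let $\tilde u$ be given by it for $g=q_0$, $m=6$. Define
\[
\bar f=\begin{cases}\Delta\bar u&\text{in }\Omega,\\ 1&\text{in }\R^2\setminus\Omega,\end{cases}\qquad
\tilde f=\begin{cases}\Delta\tilde u-q_0&\text{in }\Omega,\\ 0&\text{in }\R^2\setminus\Omega,\end{cases}\qquad
f=\bar f+\tilde f,\qquad u_0=\bar u+\tilde u .
\]
The functions $\bar u\in H^{10}(\Omega)$ and $\bar f-1\in H^8(\R^2)$ depend only on $\Omega$, whereas $\|\tilde u\|_8+\|\tilde f\|_{H^6(\R^2)}\lesssim\epsilon$. By construction and \eqref{E:rankone},
\begin{equation}\label{E:f}
\Delta u_0=f+q_0\ \text{ in }\Omega,\qquad f=1,\ \nabla f=0\ \text{ in }\R^2\setminus\Omega,\qquad D^2\bar u=N\otimes N,\ D^2\tilde u=0\ \text{ on }\Gamma .
\end{equation}

\subsection{The equations on the fixed domain}
Our unknowns are $q$ and a vector field $Z$ on $[0,\infty)\times\Omega$, with $[q]_7$ and $[Z]_*$ small. The field $Z$ encodes both the domain and $w$. Put $\Phi=\E Z$, and define $\Psi$, $A$, $v$ and $p=q\circ\Psi^{-1}$ as before. On $\Omega(t)=\Psi(t,\Omega)$, define $w$ by
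\begin{equation}\label{E:w}
w\circ\Psi=\nabla\bar u+(D^2\bar u)\Phi-Z .
\end{equation}
By \eqref{E:f}, $w$ vanishes on $\Gamma(t)$ whenever $Z$ is normal on $\Gamma$. Differentiation of \eqref{E:w} gives $D(w\circ\Psi)=D^2\bar u\,D\Psi+M$, that is,
\[
Dw\circ\Psi=D^2\bar u+MA,\qquad\text{where }\ M_{ij}=\bar u_{,ijk}\Phi^k-Z^i_{,j}.
\]
Elements of $\HH^6$ are $C^1$ in space and time up to the boundary, so the same holds for $w$, $Dw$, $p$ and $\nabla p$. Since $\tr M=\Phi\cdot\nabla\bar f-\dv Z$ and $\sk M=-\curl Z$, we arrive at the identities
\begin{equation}\label{E:identity}
(\dv w-f-p)\circ\Psi=G_1-\dv Z,\qquad(\curl w)\circ\Psi=G_2-\curl Z,
\end{equation}
where
\begin{align*}
G_1&=\tr\big(M(A-\Id)\big)-q-\tilde f\circ\Psi-\big(\bar f\circ\Psi-\bar f-\Phi\cdot\nabla\bar f\big),\\
G_2&=\sk\big(M(A-\Id)\big).
\end{align*}

For the temperature we use \eqref{E:Q0}, with the latent heat $f$ inserted:
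\begin{equation}\label{E:Q}
Q=\Delta_\Psi q-\Delta q-v\cdot\E(bN),\qquad
b=\frac{v\cdot A^TN}{\big(1+f\circ\Psi-\bar f\big)\big(1+N\cdot(A^T-\Id)N\big)} .
\end{equation}
The denominator is written so that it is close to $1$ throughout $\Omega$. On the boundary,
\begin{equation}\label{E:b}
b=\frac{v\cdot A^TN}{(f\circ\Psi)\,N\cdot A^TN}=\frac{v\cdot n}{(f\circ\Psi)\,N\cdot n}\quad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{L:nonlinear}
If $\epsilon+[q]_7+[Z]_*\le\rho$ and $\rho$ is sufficiently small, then for all $T\ge0$,
\[
[G]_6\lesssim[q]_7+\epsilon+\rho^2,\qquad \|v\|_{6,T}+\|b\|_{6,T}\lesssim\|q\|_{7,T},\qquad \|Q\|_{5,T}\lesssim\rho\,\|q\|_{7,T}.
\]
\end{lemma}

\begin{proof}
By (P2), $\HH^6(T,T+1)$ is a Banach algebra. So \eqref{E:ext} and a Neumann series give $[\Phi]_*+[M]_6+[A-\Id]_6\lesssim\rho$. Lemma~\ref{L:comp} gives $[\tilde f\circ\Psi]_6\lesssim\epsilon$, and it shows that
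\[
\bar f\circ\Psi-\bar f-\Phi\cdot\nabla\bar f=\Phi^i\Phi^j\int_0^1(1-s)\,\bar f_{,ij}\circ(e+s\Phi)\,ds
\]
is $O(\rho^2)$ in $[\,\cdot\,]_6$. This proves the first estimate. It also shows that the denominator of $b$ is $1+O(\rho)$ in the algebra, and the second estimate follows. For the third, write
\[
Q=-\tr\big(Dv\,(A-\Id)\big)+\dv\big((A^T-\Id)\nabla q\big)-v\cdot\E(bN),
\]
and use (P1), (P2) and $[\E(bN)]_5\lesssim[b]_6\lesssim\rho$.
\end{proof}

\subsection{The fixed point}

\begin{proposition}\label{P:fixed}
If $\epsilon$ is sufficiently small, there is a pair $(q,Z)$ with $[q]_7+[Z]_*\lesssim\epsilon$ such that
\[
q_t-\Delta q=Q,\qquad q|_\Gamma=0,\qquad q(0)=q_0,\qquad Z|_\Gamma=hN,\qquad h(0)=0,
\]
and \eqref{E:static} holds for every $t\ge0$.
\end{proposition}

\begin{proof}
Recall $\Phi_1$ and $q_1$ from \eqref{E:jets}, and put
\[
Z_0=-\nabla\tilde u,\qquad Z_1=-\nabla q_0-(D^2\tilde u)\Phi_1 .
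\]
On $\Gamma$ we have $Z_0=0$ and $Z_1=-\nabla q_0$, by \eqref{E:f}. So both fields are normal on $\Gamma$, and $\E Z_0=0$, $\E Z_1=\Phi_1$. Also $\|q_1\|_4+\|Z_0\|_6+\|Z_1\|_4\lesssim\epsilon$. Let $\B$ be the convex set of pairs $(q,Z)$ with
\[
[q]_7\le R\epsilon,\qquad[Z]_*\le R^2\epsilon,\qquad(q,q_t,Z,Z_t)|_{t=0}=(q_0,q_1,Z_0,Z_1).
\]
By (P3), $\B$ is nonempty once the constant $R\ge1$ is large enough. Define a map $(q,Z)\mapsto(q',Z')$ on $\B$ by
\[
q'_t-\Delta q'=Q(q,Z),\quad q'|_\Gamma=0,\quad q'(0)=q_0;\qquad\quad Z'=\LL G(q,Z).
\]

\emph{Step 1: the initial values are preserved.} Let $(q,Z)\in\B$. At $t=0$ we have $f\circ\Psi=1$ and $\g_t(f\circ\Psi)=0$ on $\Gamma$, by \eqref{E:f}. In view of \eqref{E:b}, $Q$ and $Q^0$ have the same value and the same time derivative at $t=0$. Thus $q'_t(0)=q_1$, and \eqref{E:comp} is exactly the hypothesis of Lemma~\ref{L:heat}.

Next, \eqref{E:w} gives $w(0)=\nabla u_0$ and $\g_t(w\circ\Psi)(0)=\nabla q_0+(D^2u_0)\Phi_1$. By the chain rule,
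\[
w_t(0)=\nabla q_0,\qquad p_t(0)=q_1-\Phi_1\cdot\nabla q_0=\Delta q_0 .
\]
Since $\Delta u_0=f+q_0$, the functions $\dv w-f-p$ and $\curl w$ vanish at $t=0$, together with their time derivatives. By \eqref{E:identity}, $\g_t^lG(0)=(\dv Z_l,\curl Z_l)$ for $l=0,1$. Lemma~\ref{L:divcurl} now gives $\g_t^lZ'(0)=Z_l$.

\emph{Step 2: the bounds are preserved.} Put $\rho=3R^2\epsilon$. If $\rho$ is small, Lemmas~\ref{L:divcurl}, \ref{L:heat} and~\ref{L:nonlinear} give
\[
[q']_7\le C_0(\epsilon+\rho^2),\qquad[Z']_*\le C_0(R\epsilon+\epsilon+\rho^2),
\]
with $C_0$ independent of $R$. Fix $R\ge3C_0$. Then take $\epsilon$ so small that Lemma~\ref{L:nonlinear} applies and $\rho^2\le\epsilon$. It follows that $(q',Z')\in\B$.

\emph{Step 3: compactness and continuity.} Give $\B$ the norm of $L^2(e^{-t}dt\,dx)$. By (P1), every sequence in $\B$ has a subsequence that converges in $\HH^5(0,T)$ for all $T$. The limit has the same bounds and initial values, and the contribution of large times to the norm is uniformly small. So $\B$ is compact, and convergence in $\B$ implies convergence in $\HH^5(0,T)\subset C([0,T];H^4(\Omega))$. Along a convergent sequence, $q$, $Z$, $\Phi$ and their first two spatial derivatives therefore converge uniformly on $[0,T]\times\Omega$. So do $Q$ and $G$. Hence $q'$ and $Z'$ converge in $L^2((0,T)\times\Omega)$ for all $T$, and the map is continuous.

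\emph{Step 4: conclusion.} Schauder's theorem gives a fixed point. Since $Z=\LL G$ is normal on $\Gamma$, we can write $Z|_\Gamma=hN$ with $h(0)=0$, and $w=0$ on $\Gamma(t)$. By \eqref{E:identity} and Lemma~\ref{L:divcurl}, $\dv w=f+p$ and $\curl w$ is constant on $\Omega(t)$. The constant is zero by Stokes' theorem, because $w=0$ on $\Gamma(t)$.
\end{proof}

\section{Recovery of the Stefan condition and proof of the main theorem}\label{S:proof}

\begin{proposition}\label{P:stefan}
If $\epsilon$ is sufficiently small, the pair $(q,h)$ of Proposition~\ref{P:fixed} is a classical solution of \eqref{E:ALE}, and $h_t=b\ge0$ on $\Gamma$.
\end{proposition}

\begin{proof}
Fix $t$. Let $\delta=h_t-b$ on $\Gamma$, and let $Y=w_t-\nabla p$ on $\Omega(t)$. Differentiate \eqref{E:static} in time, and use $p_t\circ\Psi=q_t+v\cdot\Psi_t$ and \eqref{E:Q}. This gives
\[
\curl Y=0,\qquad(\dv Y)\circ\Psi=(p_t-\Delta p)\circ\Psi=v\cdot\E(\delta N).
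\]
On $\Gamma(t)$ we have $Dw=f\,n\otimes n$ by \eqref{E:rankone}. Differentiating the relation $w\circ\Psi=0$ on $\Gamma$, we get $w_t=-f\,(N\cdot n)\,h_t\,n$. Since $p=0$ on $\Gamma(t)$, \eqref{E:b} gives $-\nabla p=(v\cdot n)\,n=f\,(N\cdot n)\,b\,n$. Therefore
\begin{equation}\label{E:Y}
Y\circ\Psi=-(f\circ\Psi)(N\cdot n)\,\delta\,n\quad\text{on }\Gamma ,
\end{equation}
where $f\circ\Psi$ and $N\cdot n$ are close to $1$.

Thus $Y$ is curl-free and normal to the boundary of the simply connected domain $\Omega(t)$. It is then the gradient of a function $a\circ\Psi^{-1}$, with $a|_\Gamma=0$ and $\Delta_\Psi a=v\cdot\E(\delta N)$. We have $\|a\|_2\lesssim\|\Delta a\|_0\lesssim\|\Delta_\Psi a\|_0+\epsilon\|a\|_2$, and the last term can be absorbed. By \eqref{E:Y} and the trace theorem,
\[
|\delta|_0\lesssim\|a\|_2\lesssim\|v\cdot\E(\delta N)\|_0\lesssim\epsilon\,|\delta|_0 .
\]
For small $\epsilon$ this forces $\delta=0$. Hence $p_t=\Delta p$ and $h_t=b$.

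Since $q_0\ge0$, the maximum principle gives $p\ge0$. So $v\cdot n=-\g_np\ge0$, and $h_t\ge0$ by \eqref{E:b}. It follows that $h\ge0$, so $\Gamma(t)$ lies in $\R^2\setminus\Omega$, where $f=1$. The equation $h_t=b$ is therefore the Stefan condition in \eqref{E:ALEh}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T:main}}]
Propositions~\ref{P:fixed} and~\ref{P:stefan} provide a global solution with $[q]_7+[Z]_*\lesssim\epsilon$, whose domains $\Omega(t)$ increase.

\emph{Step 1: decay.} Let $\gamma=\inf_t\lambda(\Omega(t))=\lim_{t\to\infty}\lambda(\Omega(t))$. Since $|D\Psi-\Id|\lesssim\epsilon$, a change of variables in the Rayleigh quotient gives $\lambda-C\epsilon\le\gamma\le\lambda$. In particular we may assume $\gamma\ge\lambda/2$. As $p$ vanishes on $\Gamma(t)$,
\[
\frac{d}{dt}\int_{\Omega(t)}p^2=-2\int_{\Omega(t)}|\nabla p|^2\le-2\gamma\int_{\Omega(t)}p^2 ,
\]
so $\|q(t)\|_0\lesssim\epsilon e^{-\gamma t}$. The quantity $\mu(T)=\sup_{s\le T}e^{\gamma s}\|q\|_{7,s}$ is finite, and $\mu(1)\lesssim\epsilon$. By \eqref{E:heat2} and Lemma~\ref{L:nonlinear}, $\mu(T)\lesssim\epsilon+\epsilon\mu(T)$. Hence $\mu(T)\lesssim\epsilon$, and Lemma~\ref{L:nonlinear} gives
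\begin{equation}\label{E:decay}
\|q\|_{7,T}+\|v\|_{6,T}+\|b\|_{6,T}\lesssim\epsilon e^{-\gamma T}\qquad(T\ge0).
\end{equation}
By (P1), $\|q(t)\|_6\lesssim\epsilon e^{-\gamma t}$. Since $h_t=b|_\Gamma$, we also have $\int_t^\infty|h_t|_{5.5}\,ds\lesssim\epsilon e^{-\gamma t}$. So $h(t)$ converges in $H^{5.5}(\Gamma)$, at this rate, to some $h_\infty$. Then $\Psi(t)$ converges in $C^1(\overline\Omega)$, and $\gamma=\lambda(\Omega_\infty)=\beta/2$.

\emph{Step 2: the bound on $S$.} Apply (P1) and the trace theorem to \eqref{E:decay}, and sum over integer $T$. The following norms over $[0,\infty)$ are then $O(\epsilon)$:
\begin{align*}
&\|\g_t^lq\|_{L^2H^{7-2l}},&&\|\g_t^lv\|_{L^2H^{6-2l}},&&|\g_t^{l+1}h|_{L^2H^{5.5-2l}},\\
&\|\g_t^lq\|_{L^\infty H^{6-2l}},&&\|\g_t^lv\|_{L^\infty H^{5-2l}},&&|\g_t^{l+1}h|_{L^\infty H^{4.5-2l}}.
\end{align*}
Here $l\le3$ for the first two norms, and $l\le2$ for the other four. Also $0\le\chi\lesssim\epsilon$, and the exponentially weighted term of \eqref{E:S} was bounded in Step~1. Only $|h|_{L^\infty H^6}$ and $\|q_{ttt}\|_{L^\infty L^2}$ remain.

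Since $[Z]_*\lesssim\epsilon$, the function $h=Z\cdot N$ is $O(\epsilon)$ in $L^2(T,T+1;H^{6.5}(\Gamma))$, uniformly in $T$. Hence
\[
\sup_{[T,T+1]}|h|_6^2\lesssim\int_T^{T+1}\big(|h|_6^2+|h|_{6.5}|h_t|_{5.5}\big)\,dt\lesssim\epsilon^2 .
\]
Next, differentiate $q_t=-\tr(Dv\,A)-v\cdot\Psi_t$ twice in time. For $l\le2$, the functions $\g_t^l(A-\Id)$, $\g_t^lv$ and $\g_t^l\Psi_t=\E(\g_t^{l+1}h\,N)$ are $O(\epsilon)$ in $L^\infty H^{5-2l}$. So each resulting product has one factor in $H^2\subset L^\infty$ and the other in $L^2$, and $\|q_{ttt}\|_{L^\infty L^2}\lesssim\epsilon$. This proves $S(t)\lesssim\epsilon^2$.

\emph{Step 3: uniqueness.} Consider any classical solution on $[0,T]$. Its temperature is nonnegative by the maximum principle. Extend $p$ by zero and put $\theta=p+\mathbf 1_{\Omega(t)}$. For smooth $\phi$, the transport formula and \eqref{E:stefan} give
\[
\frac d{dt}\int_{\R^2}\theta\phi=\int_{\Omega(t)}\phi\,\Delta p+\int_{\Gamma(t)}\phi\,\mathcal V=-\int_{\R^2}\nabla p\cdot\nabla\phi .
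\]
Let primes denote a second solution with the same data, and put $U=\int_0^t(p-p')\,ds$. Integrating in time and using density, we get $\int(\theta-\theta')\phi=-\int\nabla U\cdot\nabla\phi$ for every $t$ and every $\phi\in H^1(\R^2)$. The choice $\phi=(p-p')(t)=U_t(t)$ gives
\[
\frac12\frac d{dt}\int|\nabla U|^2=-\int(p-p')^2-\int\big(\mathbf 1_{\Omega(t)}-\mathbf 1_{\Omega'(t)}\big)(p-p')\le0,
\]
because $p,p'\ge0$. Thus $\nabla U=0$, so $p=p'$ and $\theta=\theta'$. Hence $\Omega(t)=\Omega'(t)$. Normal coordinates are injective near $\Gamma$, $h$ is small, and $h'$ is continuous with $h'(0)=0$. It follows that $h=h'$, and then $q=q'$.
\end{proof}

\end{document}
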